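\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\uc}{u^{\scriptscriptstyle C}}
\newcommand{\ub}{u^{\scriptscriptstyle B}}
\newcommand{\vc}{v^{\scriptscriptstyle C}}
\newcommand{\vb}{v^{\scriptscriptstyle B}}
\newcommand{\bu}{\bar u}
\newcommand{\bv}{\bar v}
\newcommand{\buc}{\bar u^{\scriptscriptstyle C}}
\newcommand{\bub}{\bar u^{\scriptscriptstyle B}}
\newcommand{\bvc}{\bar v^{\scriptscriptstyle C}}
\newcommand{\bvb}{\bar v^{\scriptscriptstyle B}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\md}{\mathrm{mod}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
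\numberwithin{equation}{section}

\title{\bf Form factors in $SU(3)$-invariant integrable models:\\
a proof without sums over partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider integrable models with the $SU(3)$-invariant $R$-matrix. We give a short proof of the
determinant formulas of Belliard, Pakuliak, Ragoucy and Slavnov for the form factors of the three
diagonal entries of the monodromy matrix. The proof starts from the $RTT$ relation and the
definition of Bethe vectors. Its main step is to translate all parameters of one vector
simultaneously and to apply Liouville's theorem. The norm of on-shell vectors is obtained along the way.
\end{abstract}

\section{Introduction}

Determinant formulas for matrix elements are what makes the algebraic Bethe ansatz
\cite{FadST79,KulRes83} a practical tool for the study of correlation functions. For the diagonal
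entries of the monodromy matrix in $SU(3)$-invariant models such formulas were found by Belliard,
Pakuliak, Ragoucy and Slavnov \cite{BelPRS13}. The purpose of this paper is to prove them by
elementary means.

The models in question are defined by the $R$-matrix
\begin{equation}
R(x,y)=\mathbf I+g(x,y)\mathbf P,\qquad g(x,y)=\frac{c}{x-y},
\end{equation}
where $\mathbf P$ permutes the factors of $\mathbf C^3\otimes\mathbf C^3$, and by a $3\times3$
monodromy matrix $T(w)$ with
\begin{equation}\label{RTT}
R_{12}(x,y)T_1(x)T_2(y)=T_2(y)T_1(x)R_{12}(x,y).
\end{equation}
We are interested in the matrix elements of $T_{ss}(z)$, $s=1,2,3$, between Bethe eigenvectors of
$\tr T(w)$. They can be extracted from the scalar product of such an eigenvector with an eigenvector of
the twisted transfer matrix $\tr\rho T(w)$, $\rho=\diag(\kappa_1,\kappa_2,\kappa_3)$. The
difficulty lies in showing that this scalar product is a determinant.

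The existing derivation \cite{BelPRS12,BelPRS13} begins with Reshetikhin's formula \cite{Res86}, which is a sum
over partitions of four sets of variables. Two representations of its highest coefficients,
themselves sums of products of domain wall partition functions, are inserted, and the result
is resummed by means of three summation lemmas. The zero modes method \cite{PakRS15} reduces all
form factors to one, but this one is still calculated by resummation. Sums over partitions are
also the basis of the trigonometric \cite{Sla15} and supersymmetric \cite{HutLPRS17} versions. In
rank one there is a short proof by linear equations \cite{BelS19}, whose authors point out an obstacle to its use in
higher rank.

We return instead to the idea of Slavnov's proof in rank one \cite{Sla89}: one compares the poles of
two rational functions and uses induction. If this is done in a single Bethe parameter, the nested
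Bethe equations create poles at points where two roots of the same vector collide, and the
usual recursion says nothing about them. Our remedy is to take as the variable a \emph{common
translation of all parameters of one vector}. Differences of its roots are then constant, and these poles do not
appear. The remaining residues follow directly from the commutation relations. As a result, we need neither
Reshetikhin's sum and norm formulas, nor highest coefficients, domain wall partition functions,
summation lemmas, or formulas for the action of $T_{ij}$ on general Bethe vectors.

Several ingredients are taken from earlier work. Residue recursions with modified vacuum
eigenvalues go back to Korepin \cite{Kor82}. In higher rank they are known as consequences of the sum
formula \cite{Res86,HutLPRS18}; see also \cite{Whe13}, where residue arguments lead to
multiple integrals. The matrix $\cN$ of section~\ref{S-SP}, its null vector $\Omega$ and the
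differentiation with respect to the twist come from \cite{BelPRS12,BelPRS13}. The cancellation of the
spurious poles of the determinant was observed, for $\kappa_1=\kappa_3$, as a test of the answer in
\cite{BelPRS12}. All of these statements are proved below. What we have not found in the literature is
the translation argument and the derivation of the residues in section~\ref{ss-S}.

Section~\ref{S-N} fixes the notation, and section~\ref{S-R} states the theorems. In
section~\ref{S-SP} we calculate the scalar product, and in section~\ref{S-FF} we deduce the form factors.
Appendix~\ref{A-D} proves a lemma that takes care of coinciding Bethe roots.

\section{Notation\label{S-N}}

Our conventions are those of \cite{BelPRS13}. We put
\begin{equation}
f(x,y)=\frac{x-y+c}{x-y},\qquad h(x,y)=\frac{x-y+c}{c},\qquad t(x,y)=\frac{g(x,y)}{h(x,y)},
\end{equation}
and $g^{-1}=1/g$. A bar denotes a set, and $\bu_j=\bu\setminus u_j$. If one of these functions, or
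$\lambda_2$ below, has a set as an argument, the product over that set is understood. We always have $\#\bu=a$ and
$\#\bv=b$. Further,
\begin{equation}
\Delta'(\bar x)=\prod_{j>k}g(x_j,x_k),\qquad \Delta(\bar x)=\prod_{j<k}g(x_j,x_k).
\end{equation}

In components, \eqref{RTT} takes two equivalent forms:
\begin{align}
[T_{ij}(x),T_{kl}(y)]&=g(x,y)\bigl(T_{kj}(y)T_{il}(x)-T_{kj}(x)T_{il}(y)\bigr)\label{com1}\\
&=g(x,y)\bigl(T_{il}(x)T_{kj}(y)-T_{il}(y)T_{kj}(x)\bigr).\label{com2}
\end{align}
The pseudovacuum and its dual satisfy $\langle0|0\rangle=1$ and
\begin{equation}
T_{ij}(w)|0\rangle=\delta_{ij}\lambda_i(w)|0\rangle,\qquad
\langle0|T_{ji}(w)=\delta_{ij}\lambda_i(w)\langle0|,\qquad i\ge j.
\end{equation}
We write $\langle X\rangle=\langle0|X|0\rangle$, $r_1=\lambda_1/\lambda_2$ and
$r_3=\lambda_3/\lambda_2$. Near all points under consideration $T(w)$ is holomorphic and
$\lambda_2(w)\neq0$. In formulas for eigenvalues and form factors, $T$ is normalized by $\lambda_2=1$.

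We define Bethe vectors by the trace formula \cite{TarV13}, in the form of
\cite[section 5.2]{BelPRS13b}. Take auxiliary spaces $1,\dots,a$ and $1',\dots,b'$, and let
\begin{gather*}
\mathbb T(\bu)=T_1(u_1)\cdots T_a(u_a),\qquad \mathbb T'(\bv)=T_{1'}(v_1)\cdots T_{b'}(v_b),\\
\mathbb R_{a,b}=(R_{1'a}\cdots R_{1'1})\cdots(R_{b'a}\cdots R_{b'1}),\qquad R_{i'j}=R_{i'j}(v_i,u_j).
\end{gather*}
Let $|i^aj^b)$ be the basis vector with index $i$ in the unprimed spaces and index $j$ in the primed ones. Set
\begin{equation}\label{trace}
\cB(\bu;\bv)=(1^a2^b|\,\mathbb T(\bu)\mathbb T'(\bv)\mathbb R_{a,b}\,|2^a3^b)
=(1^a2^b|\,\mathbb R_{a,b}\mathbb T'(\bv)\mathbb T(\bu)\,|2^a3^b),
\end{equation}
the two expressions being equal by \eqref{RTT}. If $\dagger$ is the anti-automorphism
$T_{ij}(w)\mapsto T_{ji}(w)$, then the Bethe vector and its dual are
\begin{equation}\label{BV}
\BB(\bu;\bv)=\frac{\cB(\bu;\bv)|0\rangle}{f(\bv,\bu)\lambda_2(\bu)\lambda_2(\bv)},\qquad
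\CC(\bu;\bv)=\frac{\langle0|\cB(\bu;\bv)^\dagger}{f(\bv,\bu)\lambda_2(\bu)\lambda_2(\bv)}.
\end{equation}

Define $\Phi_1,\dots,\Phi_{a+b}$ by
\begin{equation}\label{Phi}
e^{\Phi_j}=(-1)^{a-1}\frac{r_1(u_j)\,h(\bu,u_j)}{h(u_j,\bu)f(\bv,u_j)},\qquad
e^{\Phi_{a+j}}=(-1)^{b-1}\frac{r_3(v_j)\,h(v_j,\bv)}{h(\bv,v_j)f(v_j,\bu)}.
\end{equation}
The twisted Bethe equations are
\begin{equation}\label{BE}
e^{\Phi_j}=\alpha:=\frac{\kappa_2}{\kappa_1}\quad(j=1,\dots,a),\qquad
e^{\Phi_{a+j}}=\beta:=\frac{\kappa_2}{\kappa_3}\quad(j=1,\dots,b).
\end{equation}
Vectors built from their solutions are called twisted on-shell, and on-shell if $\bar\kappa=1$, that is, if
all $\kappa_s=1$. By a solution we mean one with pairwise distinct roots at which the factors $h$ and $f$ in
\eqref{Phi} do not vanish, so that the $\Phi_j$ and \eqref{BV} are defined.

The only facts we quote are the two basic properties of Bethe vectors
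\cite{KulRes83,TarV13,BelPRS13b}. First, the vectors \eqref{BV} are symmetric in $\bu$ and in $\bv$. Second, if
\eqref{BE} holds, then $\sum_s\kappa_sT_{ss}(w)$ acts on them as multiplication by
\begin{equation}\label{tau}
\tau_{\bar\kappa}(w|\bu,\bv)=\kappa_1r_1(w)f(\bu,w)+\kappa_2f(w,\bu)f(\bv,w)+\kappa_3r_3(w)f(w,\bv).
\end{equation}
(The twisted statement is the untwisted one for the matrix $\rho T$, since $T\to\rho T$ only multiplies $\cB$ by
$\kappa_1^a\kappa_2^b$.) At $\bar\kappa=1$ we write $\tau$ for $\tau_{\bar\kappa}$.

\section{Determinant formulas for the form factors\label{S-R}}

We abbreviate $\CC=\CC(\buc;\bvc)$ and $\BB=\BB(\bub;\bvb)$, and speak of $C$-roots and $B$-roots.
When both vectors are on-shell, the form factors are
\begin{equation}
\cF^{(s)}(z)=\CC\,T_{ss}(z)\,\BB,\qquad s=1,2,3.
\end{equation}
Put $(w_1,\dots,w_{a+b})=(\ub_1,\dots,\ub_a,\vc_1,\dots,\vc_b)$, and let $d^{(s)}$ be the column with entries
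\begin{equation}
d^{(s)}_k=\delta_{s1}-\delta_{s2}\quad(k\le a),\qquad d^{(s)}_k=\delta_{s3}-\delta_{s2}\quad(k>a).
\end{equation}
The two theorems below are the main results of \cite{BelPRS13}.

\subsection{The expectation value of $T_{ss}(z)$}

\begin{thm}\label{T1}
Let $\buc=\bub=\bu$ and $\bvc=\bvb=\bv$, and let $\theta_{jk}=\partial\Phi_j/\partial w_k$. Then
\begin{equation}\label{F-diag}
\cF^{(s)}(z)=H_{a,b}\det_{a+b+1}\Theta^{(s)},\qquad
\Theta^{(s)}=\begin{pmatrix}\theta_{jk}&d^{(s)}_j\\[4pt]
\dfrac{\partial\tau(z|\bu,\bv)}{\partial w_k}&\dfrac{\partial\tau_{\bar\kappa}(z|\bu,\bv)}{\partial\kappa_s}
\end{pmatrix},
\end{equation}
where
\begin{equation}
H_{a,b}=(-1)^ac^{a+b}f(\bv,\bu)\prod_{j\ne k}f(u_j,u_k)\prod_{j\ne k}f(v_j,v_k).
\end{equation}
\end{thm}

\subsection{The form factor for two different states}

Introduce the prefactor
\begin{equation}
\Pi_{a,b}=t(\bvc,\bub)\,\Delta'(\buc)\Delta(\bub)\Delta'(\bvc)\Delta(\bvb),
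\end{equation}
the functions $F(w)=f(\bvb,w)/f(\bvc,w)$ and $G(w)=f(w,\buc)/f(w,\bub)$, and the numbers
\begin{gather}
\Omega_k=\frac{\prod_{l}(\uc_k-\ub_l)}{\prod_{l\ne k}(\uc_k-\uc_l)},\qquad
Y^{(s)}_k=c\,d^{(s)}_k+(\delta_{s1}-\delta_{s3})\,\ub_k\bigl(1-F(\ub_k)\bigr),\\
\Omega_{a+k}=\frac{\prod_{l}(\vb_k-\vc_l)}{\prod_{l\ne k}(\vb_k-\vb_l)},\qquad
Y^{(s)}_{a+k}=c\,d^{(s)}_{a+k}+(\delta_{s1}-\delta_{s3})(\vc_k+c)\bigl(1-G(\vc_k)\bigr).
\end{gather}
Here $k\le a$ in the first line and $k\le b$ in the second.

\begin{thm}\label{T2}
Let $(\buc,\bvc)\ne(\bub,\bvb)$, and choose any $p$ with $\Omega_p\ne0$. Let $\cN^{(s)}$ be obtained from the matrix
\begin{equation}\label{N-tau}
\begin{aligned}
\cN_{j,k}&=c\,g^{-1}(w,\buc)g^{-1}(\bvc,w)\frac{\partial\tau(w|\buc,\bvc)}{\partial\uc_j}\Big|_{w\to w_k},&&j=1,\dots,a,\\
\cN_{a+j,k}&=-c\,g^{-1}(w,\bub)g^{-1}(\bvb,w)\frac{\partial\tau(w|\bub,\bvb)}{\partial\vb_j}\Big|_{w\to w_k},&&j=1,\dots,b,
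\end{aligned}
\end{equation}
by replacing its $p$-th row with $h(\bvc,w_k)h(w_k,\bub)Y^{(s)}_k$. Then
\begin{equation}\label{F-off}
\cF^{(s)}(z)=\bigl(\tau(z|\buc,\bvc)-\tau(z|\bub,\bvb)\bigr)\,\Omega_p^{-1}\,\Pi_{a,b}\det_{a+b}\cN^{(s)}.
\end{equation}
\end{thm}

The two states are allowed to share roots. If $z$ is a root, or if $t(\bvc,\bub)$ is infinite, the
right hand sides are understood as limits.

\section{The scalar product of twisted and standard on-shell vectors\label{S-SP}}

\subsection{Vacuum averages\label{ss-V}}

A \emph{word} is a product $T_{i_1j_1}(x_1)\cdots T_{i_nj_n}(x_n)$ with distinct arguments. It is
\emph{ordered} if the heights $j_m-i_m$ do not increase from left to right.

\begin{lemma}\label{L-ord}
Every word is a linear combination of ordered words with the same set of arguments. The coefficients are
polynomials in the $g(x_k,x_l)$ and do not depend on the model.
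\end{lemma}

\begin{proof}
If neighbours $T_{ij}(x)T_{kl}(y)$ have $j-i<l-k$, then $k<i$ or $l>j$. Apply \eqref{com1} in
the first case and \eqref{com2} in the second. In each resulting term the left factor has height greater than $j-i$.
The sequence of heights thus increases lexicographically, and the process terminates.
\end{proof}

An ordered word has zero average unless all its factors are diagonal. Hence the average of any word is a
universal polynomial in the $g(x_k,x_l)$ and $\lambda_i(x_k)$, which is linear and homogeneous in
$(\lambda_1(x_k),\lambda_2(x_k),\lambda_3(x_k))$ for each $k$.

As usual \cite{Kor82}, the values $\lambda_i(x_k)$ can be treated as independent variables. Indeed,
a product of $N$ matrices $L_{ij}(w)=w\delta_{ij}+cE_{ji}$, with the generators $E_{ij}$ of $\mathfrak{gl}_3$ acting in
Verma modules, gives a model in which the $\lambda_i$ are arbitrary monic polynomials of degree $N$. These
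\emph{polynomial models} realize any finite list of values and derivatives of the $\lambda_i$. In
particular, the universal expression for an average does not depend on the way it is calculated.

\subsection{The determinant and its characterization}

Let the $C$-roots satisfy \eqref{BE}, and let the $B$-roots satisfy the same equations with $\bar\kappa=1$. In the
universal expression for $\CC\BB$ we eliminate the values of $r_1$ on $\buc,\bub$ and of $r_3$ on $\bvc,\bvb$ by
these equations. Any other values of $r_1$, $r_3$ are regarded as free constants. The result is a rational function
$S_{a,b}$ of $2(a+b)$ \emph{independent} variables $\buc,\bvc,\bub,\bvb$. In this section the
eliminated values stand for their rational expressions.

We now define the determinant. Let $Q_1(w)=g^{-1}(w,\buc)$ and $Q_2(w)=g^{-1}(\bvb,w)$. For a polynomial $P$ put
\begin{equation}
\nabla_i^\pm P(w)=\frac{Q_i(w\pm c)}{Q_i(w)}P(w)-P(w\pm c),
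\end{equation}
so that
\begin{equation}\label{nabla}
\nabla_i^\pm Q_i=0,\qquad Q_i(w+c)\,\nabla_i^-P(w+c)=-Q_i(w)\,\nabla_i^+P(w).
\end{equation}
Consider two expressions that are linear in $P$:
\begin{equation}\label{UV}
\begin{aligned}
U[P](w)&=r_1(w)g^{-1}(\bvc,w)\,\nabla_1^-P(w)+\alpha\,h(\bvc,w)\,\nabla_1^+P(w),\\
V[P](w)&=r_3(w)g^{-1}(w,\bub)\,\nabla_2^+P(w)+h(w,\bub)\,\nabla_2^-P(w).
\end{aligned}
\end{equation}
For $P=g^{-1}(w,\buc_j)$ and $P=g^{-1}(\bvb_j,w)$, respectively, they become
\begin{equation}\label{UVj}
\begin{aligned}
U_j(w)&=g(\uc_j,w)\Bigl[(-1)^{a-1}r_1(w)g^{-1}(\bvc,w)h(\buc_j,w)-\alpha\,h(\bvc,w)h(w,\buc_j)\Bigr],\\
V_j(w)&=g(w,\vb_j)\Bigl[(-1)^{b-1}r_3(w)g^{-1}(w,\bub)h(w,\bvb_j)-h(w,\bub)h(\bvb_j,w)\Bigr].
\end{aligned}
\end{equation}
Note that the term with $r_1$ is absent for $w\in\bvc$, and the term with $r_3$ is absent for $w\in\bub$.
Write $\beta/\alpha=\kappa_1/\kappa_3=e^\epsilon$ and set
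\begin{equation}\label{D}
D_{a,b}=\Pi_{a,b}\det_{a+b}\cN,\qquad
\cN=\begin{pmatrix}U_j(\ub_k)&e^{-\epsilon\vc_k/c}\,U_j(\vc_k)\\[4pt]
e^{\epsilon\ub_k/c}\,V_j(\ub_k)&V_j(\vc_k)\end{pmatrix}.
\end{equation}
Differentiating \eqref{tau}, one sees that at $\bar\kappa=1$ this matrix is \eqref{N-tau}.

\begin{prop}\label{P}
$S_{a,b}=D_{a,b}+O(\epsilon^2)$ for every $\alpha$. In particular, $S_{a,b}=D_{a,b}$ if $\kappa_1=\kappa_3$.
\end{prop}

\begin{proof}
We work modulo $\epsilon^2$ at fixed $\alpha$, so that both sides are rational in the roots. Both are symmetric in
each of the four sets. Their denominators are products of differences of two roots, possibly shifted by $\pm c$.
Call a pole \emph{mixed} if it involves a $C$-root and a $B$-root. In the next two subsections we show that
$X=S$ and $X=D$ have the following properties.
\begin{itemize}
\item[(i)] The only mixed poles of $X_{a,b}$ are at $\uc_j=\ub_k$ and $\vc_j=\vb_k$.

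\item[(ii)] Let $\reg$ denote terms regular at $x=y$. For $x=\uc_a$, $y=\ub_a$,
\begin{equation}\label{res-u}
\begin{gathered}
X_{a,b}=g(x,y)\bigl(r_1(y)-r_1(x)\bigr)f(\buc_a,y)f(\bub_a,y)\,X^{\md}_{a-1,b}+\reg,\\
r_1^{\md}(w)=r_1(w)\frac{f(y,w)}{f(w,y)},\qquad r_3^{\md}(w)=\frac{r_3(w)}{f(w,y)}.
\end{gathered}
\end{equation}
For $x=\vc_b$, $y=\vb_b$,
\begin{equation}\label{res-v}
\begin{gathered}
X_{a,b}=g(x,y)\bigl(r_3(x)-r_3(y)\bigr)f(y,\bvc_b)f(y,\bvb_b)\,X^{\md}_{a,b-1}+\reg,\\
r_1^{\md}(w)=\frac{r_1(w)}{f(y,w)},\qquad r_3^{\md}(w)=r_3(w)\frac{f(w,y)}{f(y,w)}.
\end{gathered}
\end{equation}
Here $X^{\md}$ is built from the remaining roots and the functions $r_1^{\md}$, $r_3^{\md}$.

\item[(iii)] If $a+b>0$ and all $C$-roots are translated by $\sigma$, then $X_{a,b}\to0$ as $\sigma\to\infty$.
\end{itemize}
Granting this, we use induction on $a+b$, starting from $S_{0,0}=D_{0,0}=1$. At $x=y$ the remaining roots satisfy the
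Bethe equations for $r^{\md}_1$, $r^{\md}_3$ with the same twists, because the modification absorbs exactly the
factors of \eqref{Phi} that contain the removed root. Hence, by (i), (ii), symmetry and the induction hypothesis,
$S_{a,b}-D_{a,b}$ has no mixed poles. Its other denominators are unchanged when the $C$-roots are translated by $\sigma$. It is
therefore a polynomial in $\sigma$, and by (iii) this polynomial is zero.
\end{proof}

\subsection{Properties of the scalar product\label{ss-S}}

\emph{Properties} (i) \emph{and} (ii). By lemma~\ref{L-ord}, a mixed pole can only occur when a $C$-root $x$ equals a
$B$-root $y$. The same lemma shows that \emph{the average of a word has no pole at $x=y$ unless both $x$ and $y$ are
among its arguments}. We therefore write $\equiv$ for equality of vectors modulo terms $W|0\rangle$ in which no operator
has the argument $y$. The coefficients of the omitted terms may depend on $y$, but they will not depend on $x$.

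By symmetry we can take $y=\ub_a$ or $y=\vb_b$. Put $j=1$ in the first case and $j=2$ in the second, and let
$|y\rangle=T_{j,j+1}(y)|0\rangle$. Let $\cB_B$ be the operator \eqref{trace} for the $B$-roots with $y$ removed. We claim that
\begin{equation}\label{peel}
\cB(\bub;\bvb)|0\rangle\equiv\cB_B|y\rangle.
\end{equation}
For $y=\ub_a$ use the second expression in \eqref{trace}. Its rightmost operator is $T_{k2}(y)$, which acts on
$|0\rangle$ as a scalar unless $k=1$. For $k=1$ the space $a$ carries the index $1$ on both sides of
$\mathbb R_{a,b}=R_{1'a}\cdots R_{b'a}\,\mathbb R_{a-1,b}$. All primed spaces carry the index $2$ on the left, so a permutation in one of
the factors $R_{i'a}$ would remove the index $1$ from the space $a$ for good. Only the identity terms of these factors
contribute, which gives \eqref{peel}. For $y=\vb_b$ use the first expression. Its rightmost operator $T_{2k}(y)$ acts as a
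scalar unless $k=3$. Then the space $b'$ carries the index $3$ on both sides of
$\mathbb R_{a,b}=\mathbb R_{a,b-1}R_{b'a}\cdots R_{b'1}$, while all unprimed spaces carry the index $2$ on the right. Again only
the identity terms of the factors $R_{b'i}$ contribute.

Next, $|y\rangle$ behaves as a new pseudovacuum:
\begin{equation}\label{newvac}
T_{kl}(w)|y\rangle\equiv\delta_{kl}\,\lambda^{\md}_k(w)|y\rangle,\qquad k\ge l,
\end{equation}
where $\lambda_j^{\md}(w)=\lambda_j(w)f(y,w)$, $\lambda_{j+1}^{\md}(w)=\lambda_{j+1}(w)f(w,y)$, and the third
eigenvalue is unchanged. Indeed, using \eqref{com1} for $k>j$ and \eqref{com2} for $k\le j$, we find
\[
[T_{kl}(w),T_{j,j+1}(y)]\,|0\rangle\equiv
\begin{cases}
\delta_{k,j+1}\,g(w,y)\lambda_{j+1}(w)\,T_{jl}(y)|0\rangle,&k>j,\\
\delta_{lj}\,g(y,w)\lambda_j(w)\,T_{k,j+1}(y)|0\rangle,&k\le j.
\end{cases}
\]
Since $k\ge l$, the first line survives only for $k=l=j+1$ and the second only for $k=l=j$. This is \eqref{newvac}.

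Applying $\dagger$ gives the same statements for $\langle x|=\langle0|T_{i+1,i}(x)$, where $i=1$ if $x=\uc_a$ and $i=2$ if
$x=\vc_b$. Let $\cB_C$ correspond to the $C$-roots with $x$ removed. Expand $\cB_C^\dagger\cB_B$, which involves neither $x$ nor
$y$, in ordered words. A word that is not purely diagonal either begins with a factor of positive height or ends with a factor of
negative height. By \eqref{newvac} and its dual, its matrix element between $\langle x|$ and $|y\rangle$ is regular. A diagonal word
contributes its eigenvalue from \eqref{newvac}. Consequently,
\begin{equation}\label{fact}
\bigl\langle\cB(\buc;\bvc)^\dagger\,\cB(\bub;\bvb)\bigr\rangle
=\langle x|y\rangle\,\bigl\langle\cB_C^\dagger\cB_B\bigr\rangle\Big|_{\lambda\to\lambda^{\md}}+\reg,
\end{equation}
and by \eqref{com1}, \eqref{com2},
\[
\langle x|y\rangle=\delta_{ij}\,g(x,y)\bigl(\lambda_j(y)\lambda_{j+1}(x)-\lambda_j(x)\lambda_{j+1}(y)\bigr).
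\]
Substitution of the Bethe equations creates no mixed poles, so the factor $\delta_{ij}$ proves (i). Now restore the
normalization \eqref{BV}. For $i=j=1$ we have $\lambda_2^{\md}(w)=\lambda_2(w)f(w,y)$, so the coefficient of
$g(x,y)\bigl(r_1(y)-r_1(x)\bigr)S^{\md}_{a-1,b}$ is
\[
\frac{f(\buc_a,y)f(\bub_a,y)f(\bvc,y)f(\bvb,y)}{f(\bvc,x)f(\bvb,y)}.
\]
At $x=y$ this gives \eqref{res-u}. For $i=j=2$ we have $\lambda_2^{\md}(w)=\lambda_2(w)f(y,w)$. The factors containing
$\buc$ and $\bub$ cancel in the same way, and we obtain \eqref{res-v}.

\medskip
\noindent\emph{Property} (iii). Take $\lambda_2=1$. The values of $r_1$ and $r_3$ do not depend on $\sigma$, so the averages of all words are
bounded as $\sigma\to\infty$. In the first expression \eqref{trace} for $\cB(\bub;\bvb)$, each word begins with $T_{12}$ or
$T_{13}$, or with $T_{23}$ if $a=0$. Move this operator to the left until it annihilates $\langle0|$. Every commutator on the
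way carries a factor $g=O(\sigma^{-1})$. Hence $S_{a,b}=O(\sigma^{-1})$.

\subsection{Properties of the determinant\label{ss-D}}

\emph{Property} (i). By \eqref{UVj}, the entries of $\cN$ have only the allowed mixed poles. The prefactor has simple poles at
$u=v$ and $u=v+c$, where $u\in\bub$, $v\in\bvc$. It suffices to show that the columns labelled by $u$ and $v$ are proportional there.

At $u=v$ the terms with $r_1$ and $r_3$ vanish in both columns, and the ratio of the columns is $e^{-\epsilon u/c}$.

At $u=v+c$ we have $h(v,u)=0$, so each entry consists of a single term of \eqref{UV}. The Bethe equations for $u$ and $v$ become
\[
r_1(u)g^{-1}(v,\bub)=-h(u,\bub)f(\bvb,u),\qquad r_3(v)g^{-1}(\bvc,u)=-\beta\,h(\bvc,v)f(v,\buc),
\]
while \eqref{nabla} gives $\nabla_1^+P(v)=-f(v,\buc)\nabla_1^-P(u)$ and $\nabla_2^-P(u)=-f(\bvb,u)\nabla_2^+P(v)$.
Therefore
\[
r_1(u)U_j(v)=e^{-\epsilon}r_3(v)U_j(u),\qquad r_1(u)V_j(v)=r_3(v)V_j(u).
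\]
Thus the column $v$ of $\cN$ is $e^{-\epsilon u/c}r_3(v)/r_1(u)$ times the column $u$.

\medskip
\noindent\emph{Property} (ii). Let $x=\uc_a$ and $y=\ub_a$. The only singular entry is $\cN_{a,a}$. By the Bethe equation for $x$,
\[
\cN_{a,a}=g(x,y)\bigl(r_1(y)-r_1(x)\bigr)(-1)^{a-1}h(\buc_a,y)g^{-1}(\bvc,y)+\reg.
\]
For the other rows, \eqref{UVj} at $x=y$ gives $U_j(w)=h(w,y)U_j^{\md}(w)$ and $V_j(w)=h(w,y)V^{\md}_j(w)$. So the cofactor of $\cN_{a,a}$ and
the prefactor are
\[
h(\bub_a,y)h(\bvc,y)\det\cN^{\md},\qquad t(\bvc,y)g(y,\buc_a)g(\bub_a,y)\,\Pi_{a-1,b}.
\]
The product of these three expressions is \eqref{res-u}.

For $x=\vc_b$ and $y=\vb_b$, the Bethe equation for $y$ gives
\[
\cN_{a+b,a+b}=g(x,y)\bigl(r_3(x)-r_3(y)\bigr)(-1)^{b-1}h(y,\bvb_b)g^{-1}(y,\bub)+\reg.
\]
The other rows now acquire the factor $h(y,w)$. The cofactor and the prefactor are
\[
h(y,\bub)h(y,\bvc_b)\det\cN^{\md},\qquad t(y,\bub)g(y,\bvc_b)g(\bvb_b,y)\,\Pi_{a,b-1},
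\]
and the product is \eqref{res-v}.

\medskip
\noindent\emph{Property} (iii). Since \eqref{UV} is linear in $P$, we can change the bases of polynomials that label the rows. Take
$P=1,w,\dots,w^{a-1}$ in the first $a$ rows and $P=1,w-\sigma,\dots,(w-\sigma)^{b-1}$ in the others. This multiplies
$\det\cN$ by Vandermonde factors that do not depend on $\sigma$. We absorb $\Pi_{a,b}=O(\sigma^{-2ab})$ by dividing the
first $a$ columns by $\sigma^b$ and the last $b$ columns by $\sigma^a$.

In the diagonal blocks the values of $P$ do not depend on $\sigma$, and
$\nabla_i^\pm P(w)=P(w)-P(w\pm c)+O(\sigma^{-1})$. These blocks are therefore bounded, and their rows with $P=1$ are
$O(\sigma^{-1})$. In the off-diagonal blocks, apart from the exponentials, only the values of $P$ depend on $\sigma$. They
are $O(\sigma^{a-1})$ in the upper block and $O(\sigma^{b-1})$ in the lower one. After the division both blocks are
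$O(\sigma^{-1})$, up to the exponentials.

Now expand the determinant. A term that uses only the diagonal blocks is $O(\sigma^{-1})$. Any other term contains an entry
from each off-diagonal block. It is $O(\sigma^{-2})$ times a product of exponentials, and this product equals $1+\epsilon\,O(\sigma)$
modulo $\epsilon^2$. Hence $D_{a,b}=O(\sigma^{-1})$ modulo $\epsilon^2$. The proof of proposition~\ref{P} is complete.

\section{Derivation of the form factors\label{S-FF}}

\subsection{The twist and deformations of the model}

If $\CC$ is twisted on-shell and $\BB$ is on-shell, then
\begin{equation}\label{twist}
\sum_{s=1}^3(\kappa_s-1)\,\CC\,T_{ss}(z)\,\BB=\bigl(\tau_{\bar\kappa}(z|\buc,\bvc)-\tau(z|\bub,\bvb)\bigr)\,\CC\BB.
\end{equation}
By section~\ref{ss-V}, for distinct arguments this is an identity between universal expressions. It holds for all values of $r_1$, $r_3$
that are compatible with the Bethe equations. By continuity, we may assume that $z$ is not a root.

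To include coinciding roots we deform the model. By \emph{data} we mean a twist, functions $r_1$, $r_3$ holomorphic in small
discs around $z$ and the roots, and $C$- and $B$-roots that solve the twisted and untwisted equations, respectively. A root is
\emph{common} if it belongs to $\buc\cap\bub$ or to $\bvc\cap\bvb$. The \emph{$\eta$-modification} of the data multiplies $r_1$ near each common
$u$-root $y$, and $r_3$ near each common $v$-root $y$, by $e^{\eta(w-y)}$. This preserves the Bethe equations.

\begin{lemma}\label{L-def}
{\rm(a)} In a holomorphic family of data, $\CC\BB$, $\CC T_{ss}(z)\BB$ and the entries of $\cN$ are holomorphic, including at
points where $C$-roots meet $B$-roots.

{\rm(b)} Take the $\eta$-modification of data with $\bar\kappa=1$, where $|\eta|$ is large. If the two states coincide, then $\theta$ is
invertible, and the $C$-roots extend to a holomorphic solution of \eqref{BE} near $\bar\kappa=1$ in which every root has a non-zero
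$\kappa_2$-derivative. If the states differ, the data belong to a one-parameter holomorphic family with $\bar\kappa=1$ and fixed
$B$-roots in which every $C$-root has a non-zero derivative.
\end{lemma}

This is an application of the implicit function theorem; see appendix~\ref{A-D}. By (a), both sides of \eqref{F-diag} and
\eqref{F-off} are entire functions of $\eta$. It is thus enough to prove these formulas for large $|\eta|$, when the families in (b) exist.
At generic points of these families all $2(a+b)$ roots are distinct and $\Pi_{a,b}$ is finite.

\subsection{The expectation value of $T_{ss}(z)$}

We first find the norm. Apply proposition~\ref{P} along the family of lemma~\ref{L-def} with $\kappa_1=\kappa_3=1$, and let
$\kappa_2\to1$. We obtain $\CC\BB=\Pi_{a,b}\det\cN$, where $\cN$ is the matrix \eqref{N-tau} for two equal states.

Put $E(w)=g^{-1}(w,\bu)g^{-1}(\bv,w)$ and $Z(w)=E(w)\tau(w|\bu,\bv)$. For arbitrary $\bu$, $\bv$ the function $Z$ is regular at
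the points $w_k$, and \eqref{Phi}, \eqref{tau} give
\[
Z(w_k)=h(\bv,w_k)h(w_k,\bu)\bigl(1-e^{\Phi_k}\bigr),\qquad
E(w)\frac{\partial\tau(w)}{\partial w_j}=\frac{\partial Z(w)}{\partial w_j}+\frac{Z(w)}{w-w_j}.
\]
On shell $Z(w_k)=0$. As $w\to w_k$, the second expression therefore tends to the total derivative of $Z(w_k)$ with respect to
$w_j$. This means that
\[
\cN_{j,k}=\mp c\,h(\bv,w_k)h(w_k,\bu)\,\theta_{kj},
\]
with the upper sign for $j\le a$. Collecting the factors, we recover the norm formula of \cite{Res86}:
\begin{equation}\label{norm}
\CC(\bu;\bv)\BB(\bu;\bv)=H_{a,b}\det\theta.
\end{equation}

Now let all three $\kappa_s$ vary. Identity \eqref{twist} holds at generic points of the family, hence at all points. By \eqref{BE},
the $\kappa_s$-derivatives of the $C$-roots at $\bar\kappa=1$ form the column $-\theta^{-1}d^{(s)}$. Differentiating \eqref{twist} we get
\[
\cF^{(s)}(z)=H_{a,b}\det\theta\,\Bigl(\frac{\partial\tau_{\bar\kappa}(z)}{\partial\kappa_s}
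-\sum_{j,k}\frac{\partial\tau(z)}{\partial w_k}\,(\theta^{-1})_{kj}\,d^{(s)}_j\Bigr).
\]
The bracket is the Schur complement of $\theta$ in $\Theta^{(s)}$. This proves theorem~\ref{T1}.\qed

\subsection{The form factor for two different states}

The condition $\Omega_p\ne0$ is open. By lemma~\ref{L-def}, it is therefore enough to treat the case in which all roots are distinct and
$\Pi_{a,b}$ is finite. We keep the roots fixed, and let the values $r_1(\uc_j)$ and $r_3(\vc_j)$ depend on $\bar\kappa$ through \eqref{BE}.

Lagrange interpolation gives
\[
\sum_{j=1}^a\Omega_j\,g^{-1}(w,\buc_j)=c\bigl(g^{-1}(w,\bub)-Q_1(w)\bigr),\quad
\sum_{j=1}^b\Omega_{a+j}\,g^{-1}(\bvb_j,w)=c\bigl(Q_2(w)-g^{-1}(\bvc,w)\bigr).
\]
Substitute these polynomials into \eqref{UV}. The terms $Q_i$ drop out by \eqref{nabla}. Let $\chi(w)=c\,h(\bvc,w)h(w,\bub)$. Using the Bethe
equations for $u\in\bub$ and $v\in\bvc$, we find
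\begin{align*}
\sum_j\Omega_jU_j(u)&=\chi(u)\bigl(F(u)-\alpha\bigr),&\sum_j\Omega_jU_j(v)&=\alpha\chi(v)\bigl(G(v)-1\bigr),\\
\sum_j\Omega_{a+j}V_j(u)&=\chi(u)\bigl(1-F(u)\bigr),&\sum_j\Omega_{a+j}V_j(v)&=\chi(v)\bigl(1-\beta G(v)\bigr).
\end{align*}
The entries of the row $\Omega\cN$ in the columns $u$ and $v$ are thus
\begin{equation}\label{row}
\begin{gathered}
\chi(u)\Bigl[1-\alpha+\bigl(e^{\epsilon u/c}-1\bigr)\bigl(1-F(u)\bigr)\Bigr],\\
\chi(v)\Bigl[1-\beta+\beta\bigl(1-e^{-\epsilon(v+c)/c}\bigr)\bigl(1-G(v)\bigr)\Bigr].
\end{gathered}
\end{equation}
They vanish at $\bar\kappa=1$. At this point the $\kappa_s$-derivatives of $\alpha$, $\beta$ and $\epsilon$ are
$\delta_{s2}-\delta_{s1}$, $\delta_{s2}-\delta_{s3}$ and $\delta_{s1}-\delta_{s3}$. So the derivative of the row \eqref{row} is
$h(\bvc,w_k)h(w_k,\bub)Y^{(s)}_k$.

Replacing the $p$-th row of $\cN$ by $\Omega\cN$ multiplies the determinant by $\Omega_p$. Hence proposition~\ref{P} yields
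\[
S_{a,b}\big|_{\bar\kappa=1}=0,\qquad
\frac{\partial S_{a,b}}{\partial\kappa_s}\Big|_{\bar\kappa=1}=\Omega_p^{-1}\,\Pi_{a,b}\det\cN^{(s)}.
\]
The $\kappa_s$-derivative of \eqref{twist} at $\bar\kappa=1$ is now \eqref{F-off}. This proves theorem~\ref{T2}.\qed

\section*{Conclusion}

The scalar product of a twisted and a standard on-shell vector is fixed by its residues at coinciding roots and by its decay when the two
sets of roots are moved apart. Checking these properties for a determinant takes the place of all the summations in the earlier derivation.

The argument also accounts for the precision of the formula in \cite{BelPRS13}. The exponentials in \eqref{D} cancel the poles at
$\ub_j=\vc_k+c$ for every twist, but each order in $\epsilon$ costs one power of $\sigma$. The decay $\sigma^{-2}$ supplied by the
off-diagonal blocks compensates for the first order, and this is the order that the form factors require. For the scalar product itself,
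properties (i)--(iii) hold to all orders, so they can be used to test any proposed formula for a general twist.

\appendix

\section{Proof of lemma~\ref{L-def}\label{A-D}}

(a) Substitute holomorphic functions $\lambda_i$, possibly depending on parameters, into the universal expression for the average of a word.
Poles can only lie on the hyperplanes $x_k=x_l$. At a point where no other arguments coincide, the polar part depends on finitely many values and
derivatives of the $\lambda_i$. These are realized by a polynomial model, in which the average is a polynomial. Hence the polar part vanishes,
and the expression is holomorphic in the arguments and the parameters. In the original model it gives the true average at coinciding arguments, by
continuity. This covers $\CC\BB$ and $\CC T_{ss}(z)\BB$.

The brackets in \eqref{UVj} vanish at $w=\uc_j$ and $w=\vb_j$, respectively, by the Bethe equations. So $U_j$ and $V_j$ are also holomorphic
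jointly in $w$ and the parameters.

\medskip
(b) Let $\theta$ be the Jacobian matrix of the functions \eqref{Phi} at the $C$-roots. Its off-diagonal entries have the form
$\pm2c/\bigl((x-y)^2-c^2\bigr)$ or $\pm t(x,y)/c$, so none of them is zero. Let $J$ be the set of indices of the common roots, and let $\theta_J$ be the
corresponding principal submatrix. The modification adds $\eta$ to the diagonal of $\theta_J$ and does not change the other entries of $\theta$. Fix a column $e$
without zero components. For large $|\eta|$ the matrix $\theta_J$ is invertible, and
\begin{equation}\label{large}
\theta_J^{-1}e=\eta^{-1}e+O(\eta^{-2})
\end{equation}
has no zero components either.

If the states coincide, then $\theta_J=\theta$, and the implicit function theorem solves \eqref{BE} near $\bar\kappa=1$. The
$\kappa_2$-derivative of the solution is \eqref{large} with $e=(1,\dots,1)^T$.

If the states differ, some indices lie outside $J$. Move the $C$-roots with indices $m\notin J$ at constant velocities $\gamma_m\neq0$, chosen so that
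$e_j=-\sum_{m\notin J}\theta_{jm}\gamma_m\ne0$ for all $j\in J$. By the implicit function theorem, the equations with indices in $J$ determine the
motion of the other $C$-roots, whose initial velocities are \eqref{large}. Finally, restore the equation with index $m\notin J$ by multiplying
$r_1$ (for a $u$-root) or $r_3$ (for a $v$-root), in the disc around that root, by the number $e^{-\Phi_m}$. This number is holomorphic in the parameter of the
family and equals $1$ initially. Since the root is not common, no other Bethe equation of either vector is affected.\qed

\end{document}
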